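\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\title{The Electroweak Phase Transition:\\ A Light Scalar or a Percent-Level Higgs Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first order electroweak phase transition is commonly expected to require a new scalar below about 700 GeV and, when mixing drives it, a mixing angle $|\sin\theta|\gtrsim 0.01$. I replace these estimates by an inequality that no cancellation can evade. It holds for any number of singlets with the most general renormalizable potential, together with any number of scalars acting through loops, and for any initial phase. It is proved for the leading order thermal potential with a stable vacuum, for transitions that nucleate below 160 GeV with a bounded release of free energy. For portal couplings up to 5 and self-couplings up to 1, either a new scalar lies below 700 GeV (1 TeV if several singlets mix), or the squared Higgs couplings are universally reduced by at least $1\%$. This is one hundred times the earlier benchmark and is within reach of a Higgs factory. With at most eight loop fields, the lightest new scalar must lie below 2.3 TeV. A solvable example has a strong transition at 1.4 TeV, so 700 GeV is not itself an upper bound. Without the nucleation condition, neither a mass bound nor a coupling bound exists.
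\end{abstract}

\section{Introduction}
\label{sec:intro}

How heavy, and how well hidden, can the particles behind a first order electroweak phase transition (EWPT) be? The Standard Model (SM) has a crossover near 160 GeV \cite{Kajantie,DOnofrio}, so the first order transition needed for electroweak baryogenesis \cite{Morrissey} calls for new fields. A null result at a collider excludes such a transition only if one knows the smallest signal that these fields can leave.

The standard benchmarks are due to Ramsey-Musolf \cite{RM}. For a $Z_2$-symmetric portal with coupling $a_2\le5$, he argued that the new scalar should be lighter than about 700 GeV. Adopting this mass for a $Z_2$-breaking portal and requiring a strong transition, he obtained $|\sin\theta|\gtrsim0.01$. He noted that the second estimate can fail through a cancellation, and he regarded the variety of thermal histories as an obstacle to any theorem. The implied change in Higgs rates, $10^{-4}$, is also too small to measure.

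Much is known about particular models. For a single singlet there are analytic studies \cite{Profumo,Espinosa}, and scans that relate the transition to Higgs couplings \cite{Katz,Curtin,Huang,Braathen,Cassidy}. A lattice study found $|\sin\theta|\gtrsim0.1$ to be needed along one of its parameter slices \cite{Niemi}. The reach of a Higgs factory for non-decoupling $Z_2$-symmetric multiplets was mapped in Ref.~\cite{Crawford}, and numerical examples with TeV-scale scalars appear in Refs.~\cite{Cline,Kanemura}. The closest analytic results come from matching a heavy field onto the operator $(H^\dag H)^3$ \cite{Grojean,Damgaard,Postma}. In particular, Postma and White \cite{Postma} obtained the estimate $a_2\theta^2\sim m_h^2/v^2$, and also showed that the truncated expansion is at best marginally reliable. Such an expansion cannot describe a transition that starts from a distant minimum of the heavy fields. To my knowledge, no earlier bound holds for all cubic couplings, any number of fields and any initial phase.

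In what follows I prove such a bound. Let $\delta_\ell\ge0$ be the one-loop Higgs wave function correction from the new scalars. If all of them are sufficiently heavy, a first order transition requires
\be
E_t\tan^2\theta+E_\ell\,\delta_\ell\ \ge\ m_h^2\ ,
\label{eq:main}
\ee
where the positive coefficients $E_t$ and $E_\ell$ are given in closed form below. They do not depend on the number of fields or on the singlet cubic couplings, and no expansion in inverse masses is made. Mixing and loops both reduce the Higgs couplings, so Eq.~(\ref{eq:main}) bounds a single observable from below.

The argument has two parts. If Eq.~(\ref{eq:main}) fails, the free energy is convex in $H^\dag H$ along the valley that contains our vacuum, and no first order transition occurs within that valley. Vacuum stability then surrounds the valley with a barrier too large for a transition from outside to nucleate. The result is a theorem about a specified perturbative potential. It is not a non-perturbative statement about the gauge theory.

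Section~\ref{sec:pot} defines the potential and the assumptions. Sections~\ref{sec:higgs} and \ref{sec:nuc} give the two parts of the proof. Section~\ref{sec:mass} states the theorem, evaluates it and presents two examples. I turn to colliders in Section~\ref{sec:coll}, to the limitations in Section~\ref{sec:other}, and to the outlook in Section~\ref{sec:out}.

\section{The Thermal Potential}
\label{sec:pot}

\noindent{\em Tree level}. Take $N$ real singlets $\phi\in\mathbb{R}^N$, shifted so that $\phi=0$ in the present vacuum, and set $w=(H^\dag H-v^2/2)/v$ with $v=246$ GeV. The most general renormalizable potential is
\be
V_0(w,\phi)=\lambda v^2w^2+\frac{vw}{2}\left[a_1\cdot\phi+A(\phi,\phi)\right]+\frac12\,\phi\cdot\cK\phi+C(\phi)+Q(\phi)\ .
\label{eq:V0}
\ee
Here $A$ is the matrix of portal couplings, equal to $a_2$ for $N=1$, and $C$ and $Q$ are homogeneous cubic and quartic polynomials. I use the same letters for the associated symmetric multilinear forms. I write $|x|$ for the Euclidean norm and $\|x\|^2=x\cdot\cK x$.

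The mass matrix has blocks $2\lambda v^2$, $va_1/2$ and $\cK$. Let its lowest eigenvalue be $m_h^2=(125\ \mathrm{GeV})^2$, with eigenvector proportional to $(1,-t)$ and $|t|=\tan\theta$. Let the next eigenvalue be $M^2>m_h^2$. A unit vector in singlet space overlaps the light state by at most $\sin\theta$, while the doublet direction overlaps it by $\cos\theta$. Hence
\be
\cK\ge M_0^2\equiv M^2\cos^2\theta+m_h^2\sin^2\theta\ ,\qquad
\Delta\lambda\equiv\lambda-\frac{m_h^2}{2v^2}\ge\frac{M^2-m_h^2}{2v^2}\sin^2\theta\ ,
\label{eq:sumrule}
\ee
with equalities for $N=1$.

Define $z=v\cK^{-1}a_1/2$ and $\mu^2=2\lambda v^2-\|z\|^2$. Completing the square gives
\be
V_0=\frac12\mu^2w^2+\frac12\|\phi+zw\|^2+R\ ,\qquad R=\frac{vw}{2}A(\phi,\phi)+C(\phi)+Q(\phi)\ .
\label{eq:square}
\ee
The eigenvalue equations give $z=(1-m_h^2\cK^{-1})t$ and $\mu^2=m_h^2(1+z\cdot t)$, so that
\be
|z|\le\tan\theta\ ,\qquad \mu^2\ge m_h^2\ ,\qquad \|z\|^2\le2v^2\Delta\lambda\ .
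\label{eq:z}
\ee

\medskip
\noindent{\em Thermal corrections}. As in Ref.~\cite{RM}, I keep the gauge-independent $T^2$ terms generated by the SM fields. Doublet loops contribute $T^2[a_1\cdot\phi+A(\phi,\phi)]/12$ and a Higgs thermal mass. The first term is absorbed by shifting $H^\dag H=h^2/2$ by $T^2/6$. From now on, therefore,
\be
w=\frac{h^2-v^2}{2v}+\frac{T^2}{6v}\ \ge\ w_T\equiv-\frac v2+\frac{T^2}{6v}\ .
\ee
Up to a field-independent term, the potential to be studied is
\be
V_T(w,\phi)=V_0(w,\phi)+J(T)\,w+L(w,T)\ ,
\label{eq:VT}
\ee
with $J=vT^2[(3g^2+g'^2)/16+y_t^2/4+\lambda/6]\ge0.33\,vT^2$. The proof does not use the value of $J$, only that $J\ge0$ and $J(0)=0$.

The function $L$ is the one-loop potential of $n_\ell$ real scalars with field-dependent masses $m_j^2=M_j^2+a_jvw$. Since these may be heavy, I keep its full temperature dependence:
\be
L=\sum_{j=1}^{n_\ell}\left\{\frac{m_j^4\left[\ln(m_j^2/M_j^2)-\frac32\right]+2m_j^2M_j^2}{64\pi^2}-\frac{m_j^2T^2}{2\pi^2}\sum_{k\ge1}\frac{K_2(km_j/T)}{k^2}\right\}\ .
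\label{eq:L}
\ee
These loop fields may belong to any gauge multiplets that have no expectation value. They may also include the singlets themselves, evaluated at $\phi=0$, when $A\ge0$ commutes with $\cK$. I write $M_\ell$ for a lower bound on the $M_j$.

Mixing and wave function renormalization \cite{Craig} multiply all squared Higgs couplings by $1-\delta_h$, where at leading order
\be
\delta_h=\sin^2\theta+\delta_\ell\ ,\qquad \delta_\ell=\sum_j\delta_j\ ,\qquad \delta_j=\frac{a_j^2v^2}{192\pi^2M_j^2}\ .
\label{eq:deltah}
\ee

\medskip
\noindent{\em Assumptions}. The bounds rest on three conditions.
\begin{itemize}
\item[(A1)] The present vacuum is the global minimum at tree level: $V_0\ge0$ for all $w\ge-v/2$ and all $\phi$.
\item[(A2)] The quartic couplings obey $|A(x,x)|\le a|x|^2$, $Q(x)\le b|x|^4/4$ and $0\le a_j\le a$, for some $a,b>0$.
\item[(A3)] At some $T\le T_*$, a first order transition into the Higgs phase nucleates with $S_3/T\le140$ and releases a free energy density $\epsilon\le\epsilon_*$.
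\end{itemize}
In (A3), the Higgs phase is the branch of local minima of $V_T$ that connects continuously to the $T=0$ vacuum. Call its free energy $V_H$. The initial phase is any other local minimum, with free energy $V_f=V_H+\epsilon$. The action $S_3$ is that of an $O(3)$ bounce in $(h,\phi)$ with canonical kinetic terms. The transition goes \emph{into} the Higgs phase if the center of the bounce is joined to that phase by a path on which $V_T\le V_f$. This definition covers one-step transitions and the last step of any multi-step history.

The proof works for any $\epsilon_*$ and any $T_*<\sqrt3\,v$. For numerical statements I take
\be
T_*=160\ \mathrm{GeV}\ ,\qquad\epsilon_*=1.5\times10^9\ \mathrm{GeV}^4\ .
\label{eq:star}
\ee
The second value is motivated as follows. Below a critical temperature $T_c$, $\epsilon$ is the integral of the entropy difference between the phases. In an ideal gas where $n$ effective degrees of freedom change mass, this gives $\epsilon\le\pi^2nT_c^4/90$. For $T_c\le T_*$, the value $\epsilon_*$ thus allows for complete decoupling of the $W$, $Z$, Higgs boson and top quark ($n=20.5$).

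\section{Higgs Boson Properties}
\label{sec:higgs}

This section bounds the curvature of $V_T$ along the valley through the vacuum in terms of $\theta$ and $\delta_\ell$.

\medskip
\noindent{\em Cubic couplings}. Global stability is known to restrict the cubic coupling of a single singlet \cite{Chen}. In general, $V_0(0,\tau x)\ge0$ for all real $\tau$, so $Q\ge0$ and
\be
C(x)^2\le2\|x\|^2Q(x)\le\frac b2\,\|x\|^2|x|^4\ .
\label{eq:cubic}
\ee
Suppose for now that $z\ne0$. Put $\vartheta=|z|$ and $\Lambda=\|z\|$, and introduce the norm
\be
[x]=\max\left(|x|/\vartheta,\ \|x\|/\Lambda\right)\ .
\ee
Then $[z]=1$, and $\|x\|\ge\vartheta M_0[x]$ because $\Lambda\ge\vartheta M_0$. This norm reduces an arbitrary singlet spectrum, however hierarchical, to a problem in one variable. With $c\equiv\sqrt{b\,\Delta\lambda}$, I claim that
\be
\begin{gathered}
|A(x_1,x_2)|\le a\vartheta^2[x_1][x_2]\ ,\qquad
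|C(x_1,x_2,x_3)|\le cv\vartheta^2\prod_i[x_i]\ ,\\
|Q(x_1,\dots,x_4)|\le\frac b4\vartheta^4\prod_i[x_i]\ .
\end{gathered}
\label{eq:multi}
\ee
The tool is Banach's theorem \cite{Banach}: on a real Hilbert space, the supremum of the modulus of a symmetric multilinear form over unit vectors equals its supremum over coinciding unit vectors. This gives the bounds on $A$ and $Q$ directly. For $C$, use the Hilbert norm $\|x\|_*^2=\|x\|^2/(3\Lambda^2)+2|x|^2/(3\vartheta^2)$, which satisfies $\|x\|_*\le[x]$. The arithmetic-geometric mean inequality gives $\|x\||x|^2\le\Lambda\vartheta^2\|x\|_*^3$. By Eqs.~(\ref{eq:cubic}) and (\ref{eq:z}), $|C(x)|\le cv\vartheta^2\|x\|_*^3$, and Banach's theorem for $\|\cdot\|_*$ proves the claim.

\medskip
\noindent{\em The valley}. Let $\nu\ge1$ be any number such that
\begin{align}
\nu&\ge1+\frac{v^2}{M_0^2}\left(\frac a2\nu+\frac32c\nu^2+\frac b4\nu^3\tan^2\theta\right)\ ,\label{eq:nu}\\
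\Gamma&\equiv v^2\left(\frac a2+3c\nu+\frac34b\nu^2\tan^2\theta\right)<M_0^2\ .\label{eq:Gamma}
\end{align}
At fixed couplings, such a number exists once $M$ is large enough. For $-v/2\le w\le0$, the condition $\nabla_\phi V_0=0$ reads
\be
\phi=-zw-\cK^{-1}\nabla_\phi R(w,\phi)\ .
\label{eq:fixed}
\ee
Suppose a vector $f$ obeys $|f\cdot y|\le\vartheta^2f_0[y]$ for all $y$. Then $x=\cK^{-1}f$ satisfies $\vartheta^2M_0^2[x]^2\le\|x\|^2=f\cdot x$, and so $[x]\le f_0/M_0^2$.

Apply this observation on the ball $[\phi]\le\nu v/2$. By Eq.~(\ref{eq:multi}), the right side of Eq.~(\ref{eq:fixed}) has norm at most $v/2$ times the right side of Eq.~(\ref{eq:nu}), so it maps the ball into itself. Also on this ball,
\be
|\partial_\phi^2R(x,y)|\le\vartheta^2\Gamma[x][y]\ ,\qquad|y\cdot\partial_w\nabla_\phi R|\le\vartheta^2p\,[y]\ ,\qquad p\equiv\frac{a\nu v^2}{2}\ .
\label{eq:R2}
\ee
The map is therefore a contraction with constant $\Gamma/M_0^2$. It has a unique fixed point $\bar\phi(w)$ in the ball, and $\bar\phi(0)=0$. The singlet Hessian there satisfies
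\be
\cH(y,y)\ge\left(1-\Gamma/M_0^2\right)\|y\|^2\ge(M_0^2-\Gamma)\,|y|^2\ ,
\label{eq:Hess}
\ee
so $\bar\phi(w)$ is smooth. I call this curve the valley.

\medskip
\noindent{\em Mixing angle}. Let $F(w)=V_0(w,\bar\phi(w))$. Since $\cH>0$, $F''$ is the minimum over $y$ of the second derivative of $V_0$ in the direction $(1,-z+y)$. With $\eta=[y]$, Eqs.~(\ref{eq:square}) and (\ref{eq:R2}) bound that derivative from below by
\be
\mu^2+\vartheta^2\left\{M_0^2\eta^2-2p(1+\eta)-\Gamma(1+\eta)^2\right\}\ .
\ee
Minimizing over $\eta$ gives
\be
F''\ge\mu^2-\vartheta^2E_t\ge m_h^2-E_t\tan^2\theta\ ,\qquad E_t\equiv\frac{(M_0^2+a\nu v^2/2)^2}{M_0^2-\Gamma}-M_0^2\ .
\label{eq:Et}
\ee
If $z=0$, take $\bar\phi=0$; then Eqs.~(\ref{eq:Hess}) and (\ref{eq:Et}) hold by inspection.

Differentiating the stationarity condition also gives an exact expression for $F''$. With (A1) and $F(0)=F'(0)=0$, it bounds $F$ itself:
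\be
F''=2\lambda v^2-\cH(\bar\phi',\bar\phi')\ ,\qquad0\le F\le\lambda v^4/4\ .
\label{eq:Fexact}
\ee

\medskip
\noindent{\em Loops}. Differentiating Eq.~(\ref{eq:L}) shows that $\partial_wL\ge0$ and
\be
-\partial_w^2L=\sum_j\delta_j\,6M_j^2\Big[\ln\frac{M_j^2}{m_j^2}+4\sum_{k\ge1}K_0(km_j/T)\Big]\ .
\ee
For $-v/2\le w\le0$ and $T\le T_*$, the bracket is largest at $m_j^2=M_j^2-av^2/2$ and $T=T_*$. Define $m_\ell^2=M_\ell^2-av^2/2$ and $x_\ell=m_\ell/T_*$, and suppose $x_\ell\ge2$. The resulting coefficient of $\delta_j$ decreases with $M_j$. This follows because $-\ln(1-r)/r$ increases with $r$, while $K_0(x)$ and $x^2K_0(x)$ decrease for $x\ge2$. Using $K_0(x)\le\sqrt{\pi/(2x)}\,e^{-x}$, one finds
\be
-\partial_w^2L\le E_\ell\,\delta_\ell\ ,\qquad E_\ell\equiv6M_\ell^2\left[\ln\frac{M_\ell^2}{m_\ell^2}+\frac{\sqrt{8\pi/x_\ell}}{e^{x_\ell}-1}\right]\ .
\label{eq:El}
\ee
The free energy along the valley, $G=F+Jw+L$, therefore obeys
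\be
G''(w)\ge m_h^2-E_t\tan^2\theta-E_\ell\,\delta_\ell\ ,\qquad w_T\le w\le0\ .
\label{eq:convex}
\ee
If Eq.~(\ref{eq:main}) fails, $G$ is strictly convex for every $T\le T_*$, and the valley cannot contain two phases.

\section{Nucleation Rate}
\label{sec:nuc}

Suppose throughout this section that Eq.~(\ref{eq:main}) fails. The initial phase must then lie outside the valley, and I now bound the action for its decay. Set $\bar\phi(w)=0$ for $w>0$, and define
\be
M_s^2=\min\left\{M_0^2-\Gamma,\ \Big(\frac1{M_0^2}+\frac{\tan^2\theta}{m_h^2}\Big)^{-1}\right\}\ ,\qquad y=\phi-\bar\phi(w)\ ,\qquad\xi=\sqrt{\frac b2}\,\frac{|y|}{M_s}\ .
\label{eq:Ms}
\ee

\medskip
\noindent{\em A barrier from stability}. To each point $(w,\phi)$ attach a ray with parameter $\tau\ge0$. For $w\le0$ it is $(w,\bar\phi+\tau y)$, and for $w>0$ it is $(\tau w,\tau\phi)$. Along the ray, $V_0$ is a polynomial with no linear term,
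\be
P(\tau)=F_0+q\tau^2+\kappa\tau^3+Q\tau^4\ge0\ .
\ee
Here $Q=Q(y)$, and $F_0=F(w)$ for $w\le0$ while $F_0=0$ for $w>0$. In both cases $q\ge M_s^2|y|^2/2$. For $w\le0$ this is Eq.~(\ref{eq:Hess}). For $w>0$ it follows from Eq.~(\ref{eq:square}), the bound $|\phi|\le\|\phi+zw\|/M_0+w\tan\theta$, and the Cauchy-Schwarz inequality. Thus
\be
q\ge M_s^4\xi^2/b\ ,\qquad Q\le M_s^4\xi^4/b\ .
\label{eq:qQ}
\ee
For $0<\xi<1$, the unknown cubic coefficient drops out of the inequality $P(1)\ge P(1)-\xi^3P(1/\xi)$, which leaves
\be
V_0\ge F_0(1-\xi^3)+(1-\xi)\Big(q-\frac Q\xi\Big)\ge F_0(1-\xi^3)+B(\xi)\ ,\qquad B\equiv\frac{M_s^4}{b}\xi^2(1-\xi)^2\ .
\label{eq:B}
\ee

\medskip
\noindent{\em Location of the other phases}. Consider any local minimum of $V_T$. There are three cases.
\begin{itemize}
\item If $w\le0$ and $y=0$, it is the unique minimum of $G$ on $[w_T,0]$.
\item If $w\le0$ and $y\ne0$, then $P'(1)=0$ and $P''(1)\ge0$. Eliminating $\kappa$ gives $Q\ge q/2$.
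\item If $w>0$, stationarity gives $P'(1)=-w(J+\partial_wL)\le0$. Positivity of $P$ gives $\kappa\ge-2\sqrt{qQ}$, so $P'(1)\ge2(\sqrt q-\sqrt Q)(\sqrt q-2\sqrt Q)$. Hence $Q\ge q/4$.
\end{itemize}
In the last two cases $q>0$, and Eq.~(\ref{eq:qQ}) implies $\xi\ge1/2$. The Higgs phase starts from $\xi=0$ at $T=0$ and varies continuously. It must therefore be the minimum of $G$, and the initial phase has $\xi\ge1/2$.

It follows that $V_T-V_H\ge V_0-F_0$ everywhere. For $w\le0$ this is the statement $G(w)\ge V_H$. For $w>0$ it holds because $Jw+L\ge G(0)\ge V_H$. With Eqs.~(\ref{eq:B}) and (\ref{eq:Fexact}), this gives, for $0<\xi<1$,
\be
V_T-V_f\ge B(\xi)-\frac{M_b^4}{16b}\ ,\qquad M_b^2\equiv4\sqrt{b\,(\epsilon_*+\lambda v^4/4)}\ .
\label{eq:Mb}
\ee

Suppose $M_s>M_b$, and put $x=\xi-1/2$ and $x_\pm^2=(1\pm M_b^2/M_s^2)/4$. The right side of the inequality in Eq.~(\ref{eq:Mb}) equals $(M_s^4/b)(x_-^2-x^2)(x_+^2-x^2)$, which is positive in the shell $|x|<x_-$. The initial phase cannot lie in this shell, so it lies beyond it. The center of the bounce is joined to the Higgs phase by a path with $V_T\le V_f$, so it lies on the inner side. Every bounce allowed by (A3) therefore crosses the shell, whatever its route through field space.

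At the center, moreover, $V_T-V_H\ge B-F_0\xi^3\ge0$, since $\xi\le1/2$ and $F_0<M_s^4/(16b)$.

\medskip
\noindent{\em Wall tension}. For $w\le0$ one has $|dw/dh|\le1$. Since $F''>0$, Eqs.~(\ref{eq:Hess}) and (\ref{eq:Fexact}) give $|\bar\phi'|^2\le2\lambda v^2/M_s^2$. Along any path in $\Phi=(h,\phi)$, then, $|dy|\le\zeta|d\Phi|$ with $\zeta^2=1+2\lambda v^2/M_s^2$. Inside the shell, $x_+^2-x^2\ge(x_+/x_-)^2(x_-^2-x^2)$. Any path that crosses it thus satisfies
\be
\begin{split}
\int_{\rm shell}\sqrt{2(V_T-V_f)}\,|d\Phi|&\ge\frac{2M_s^3}{b\,\zeta}\,\frac{x_+}{x_-}\int_{-x_-}^{x_-}(x_-^2-x^2)\,dx\\
&=\frac{(M_s^2-M_b^2)\sqrt{M_s^2+M_b^2}}{3b\sqrt{1+2\lambda v^2/M_s^2}}\equiv\sigma\ .
\end{split}
\label{eq:sigma}
\ee

\medskip
\noindent{\em Bounce action}. Brown \cite{Brown} showed that the thin-wall formula, evaluated with a minimal tension, bounds the action from below even for thick walls. Other lower bounds appear in Ref.~\cite{Sato}. The multi-field $O(3)$ version needed here has a short proof.

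The bounce obeys $\Phi''+2\Phi'/r=\nabla V_T$. The quantity $\mathcal{E}=|\Phi'|^2/2-(V_T-V_f)$ then satisfies $\mathcal{E}'=-2|\Phi'|^2/r$, with $\mathcal{E}(\infty)=0$. Because $V_T\ge V_H$ at the center, $\mathcal{E}(0)\le\epsilon_*$. Hence $\int dr\,|\Phi'|^2/r\le\epsilon_*/2$. Also $\mathcal{E}\ge0$, so Eq.~(\ref{eq:sigma}) gives $\int dr\,|\Phi'|^2\ge\sigma$. Stationarity under a rescaling of $r$ gives $S_3=(4\pi/3)\int dr\,r^2|\Phi'|^2$. H\"older's inequality now yields
\be
\sigma\le\Big(\int dr\,r^2|\Phi'|^2\Big)^{1/3}\Big(\int\frac{dr}{r}\,|\Phi'|^2\Big)^{2/3}
\quad\Longrightarrow\quad
\frac{S_3}{T}\ge\Sigma\equiv\frac{16\pi\sigma^3}{3\epsilon_*^2T_*}\ .
\label{eq:Sigma}
\ee
If $\Sigma>140$, this contradicts (A3).

\section{Mass Reach}
\label{sec:mass}

Sections~\ref{sec:higgs} and \ref{sec:nuc} prove the following statement.

\medskip
\noindent{\bf Theorem.} {\em Let the potential (\ref{eq:VT}) satisfy (A1) and (A2). Suppose the new scalars are heavy enough that Eqs.~(\ref{eq:nu}) and (\ref{eq:Gamma}) have a solution $\nu$, and that $x_\ell\ge2$, $M_s>M_b$ and $\Sigma>140$. Then a first order transition as in (A3) requires
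\[
E_t\tan^2\theta+E_\ell\,\delta_\ell\ge m_h^2\ ,
\]
with $E_t$ and $E_\ell$ given by Eqs.~(\ref{eq:Et}) and (\ref{eq:El}).}

\medskip
In the auxiliary quantities, the proof uses $\Delta\lambda$, $\lambda$ and $\tan\theta$ only as upper bounds, and $M_0$ and $M_\ell$ only as lower bounds. A single evaluation therefore covers a whole region of parameter space. For large masses at fixed quartic couplings, the inequality tends to
\be
\frac32\left(a+2\sqrt{b\,\Delta\lambda}\right)\tan^2\theta+3a\,\delta_\ell\ge\frac{m_h^2}{v^2}\ .
\ee
For $b\to0$, this has the form expected from dimension-six matching \cite{Postma}.

\subsection{Numerical bounds}

Table~\ref{tab} lists five evaluations. Each entry follows by substitution in the formulas above.

\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|ccc|cccccc|c|}
\hline
 & $M\ge$ & $\Delta\lambda\le$ & $\tan^2\theta\le$ & $M_0^2$ & $\nu$ & $\Gamma$ & $M_s^2$ & $E_t$ & $E_\ell$ & $\Sigma>$\\
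\hline
A & 0.70 & 0.046 & 1/99 & 0.485 & 1.61 & 0.215 & 0.270 & 1.49 & 1.31 & 500\\
B & 0.75 & 0.082 & 1/99 & 0.557 & 1.53 & 0.232 & 0.325 & 1.36 & 1.22 & 2000\\
C & 1.00 & 0.871 & 1/99 & 0.990 & 1.38 & 0.386 & 0.604 & 1.39 & 1.03 & $6\times10^4$\\
D & 2.30 & 0.871 & 0.0204 & 5.18 & 1.05 & 0.330 & 0.667 & 0.70 & 0.93 & $10^5$\\
\hline
E & 2.00 & 4.06 & 0.00402 & 3.98 & 1.28 & 1.34 & 1.97 & 3.58 & 2.40 & $10^5$\\
\hline
\end{tabular}
\caption{Inputs to the theorem in TeV units, using Eq.~(\ref{eq:star}) and $M_\ell=M_0$. Rows A--D have $a=5$ and $b=1$. Row E has $a=4\pi$ and $b=4\pi/3$. The values of $E_t$ and $E_\ell$ are rounded up.}
\label{tab}
\end{table}

\noindent{\bf Corollary.} {\em Assume (A1)--(A3) with Eq.~(\ref{eq:star}), $a=5$, $b=1$ and $\lambda\le1$.
\begin{itemize}
\item[(i)] If $N=1$ and all new scalars are heavier than 700 GeV, then $\delta_h\ge1\%$, for any $n_\ell$.
\item[(ii)] The same bound holds for any $N$ if, in addition, $M\ge1$ TeV.
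\item[(iii)] For any $N$ and $n_\ell\le8$, the lightest new scalar lies below 2.3 TeV.
\end{itemize}
If the couplings are allowed to reach $a=4\pi$ and $b=\lambda=4\pi/3$, then $\delta_h\ge0.4\%$ for any $N$ and $n_\ell$, provided that all new scalars are heavier than 2 TeV.}

\medskip
To prove (i) and (ii), suppose $\delta_h<0.01$, so that $\tan^2\theta<1/99$. Row C covers $M\ge1$ TeV for any $N$. For $N=1$, the equality in Eq.~(\ref{eq:sumrule}) places masses between 700 and 750 GeV in row A, and masses between 750 GeV and 1 TeV in row B. In each case the value of $E_\ell$ from row A applies. The left side of Eq.~(\ref{eq:main}) is then at most $(1.49/0.99)\,\delta_h\ \mathrm{TeV}^2<0.0151\ \mathrm{TeV}^2$. This is less than $m_h^2=0.0156\ \mathrm{TeV}^2$, which contradicts the theorem. The statement for large couplings follows in the same way from row E.

For (iii), suppose that all new masses are at least 2.3 TeV. Equation~(\ref{eq:sumrule}) gives $\tan^2\theta\le0.0204$, and Eq.~(\ref{eq:deltah}) gives $\delta_j\le1.55\times10^{-4}$. By row D, the left side of Eq.~(\ref{eq:main}) is at most $(0.01428+0.00116)\ \mathrm{TeV}^2$, again less than $m_h^2$. This completes the proof.

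In the real singlet model ($N=1$, $n_\ell\le1$) above 700 GeV, one has $\delta_\ell<0.0017$. Part (i) then gives
\be
|\sin\theta|>0.09\ .
\label{eq:theta}
\ee
The estimate of Ref.~\cite{RM} is $0.01$ at 700 GeV and falls as $1/M^2$.

\subsection{A strong transition at 1.4 TeV}

Take $N=1$, $A=5$, $C=Q=0$, $\cK=(1.4\ \mathrm{TeV})^2$ and $z=0.22$, and omit $L$. These inputs give $\lambda=0.92$, $\mu=128$ GeV, $\sin\theta=0.22$ and $M=1.43$ TeV. The example is meant to test the bounds and is not fitted to data. The singlet can be eliminated exactly:
\be
F=\lambda v^2w^2\Big(1-\frac\rho u\Big)\ ,\qquad u=1+\frac{Avw}{\cK}\ ,\qquad\rho=\frac{z^2\cK}{2\lambda v^2}=0.8527\ .
\ee
Since $u\ge0.9228>\rho$, (A1) holds. The derivatives are
\be
F'=\lambda v^2w\Big[2-\frac{\rho(1+u)}{u^2}\Big]\ ,\qquad F''=2\lambda v^2\Big(1-\frac{\rho}{u^3}\Big)\ .
\ee

A broken phase has $w\le0$ and $0.33\,vT^2\le J=-F'\le\mu^2|w|$, so it exists only for $T<160$ GeV. In that range the symmetric point has $u=u_T\le0.9337$, where $F''<0$. The global minimum therefore cannot reach $h=0$ continuously, and the transition is first order.

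Relative to a stationary point $u_c$, the free energy is proportional to $(u-u_c)^2[1-\rho/(uu_c^2)]$. The two phases are thus degenerate when $u_Tu_c^2=\rho$. This gives $u_c\ge0.9556$ and $|w_c|\le71$ GeV, and hence
\be
h_c=\sqrt{2\cK(u_c-u_T)/A}\ge131\ \mathrm{GeV}\ ,\qquad T_c\le120\ \mathrm{GeV}\ .
\ee
The transition is strong. It also nucleates: $F'(-v/2)<0$, so the barrier disappears, and $S_3\to0$, at a non-zero temperature.

No mass bound under the assumptions of part (iii) can therefore be lower than 1.43 TeV. The example also saturates the first inequality in Eq.~(\ref{eq:Et}) at $w=-v/2$, with $b\to0$ and $\nu^{-1}=1-Av^2/(2\cK)$.

\subsection{No bound without nucleation}

It is known from model studies that a critical temperature does not guarantee a transition \cite{Baum}. Here the nucleation condition is essential. Take $N=1$, $a_1=0$ and $A=2\lambda v^2/f^2$, with
\be
V_0(0,\phi)=\frac b4\phi^2(\phi-f)^2+U\left(\frac{3\phi^2}{f^2}-\frac{2\phi^3}{f^3}\right)\ .
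\ee
As $f\to\infty$, the only low-lying regions are at $\phi=0$ and $\phi=f$. The first contains the SM Higgs phase, with $h(T)^2=v^2(1-T^2/T_{\rm EW}^2)$ and $T_{\rm EW}\approx140$ GeV. In the second, the minimum is at $h=0$. The difference in free energy tends to
\be
\epsilon(T)=U-\frac{\lambda v^4}{2}+\frac{\lambda v^2T^2}{6}+\frac{\lambda}{4}h(T)^4\ ,
\ee
which decreases with $T$ up to about 130 GeV.

Choose $U$ so that $\epsilon$ vanishes at $T_c=100$ GeV. Then $\epsilon(0)>0$, so (A1) holds for large $f$, and $h_c/T_c\approx1.7$. Yet $\theta=0$, $A\to0$ and $M^2\approx bf^2/2\to\infty$. The usual static criterion for a strong transition thus implies neither an upper bound on the mass nor a lower bound on the coupling.

\section{Collider Phenomenology}
\label{sec:coll}

\noindent{\em Higgs factories}. The bound $\delta_h\ge1\%$ corresponds to a reduction of the $hZZ$ coupling by at least $0.5\%$. The projected precision of circular $e^+e^-$ colliders is $0.1$--$0.2\%$ \cite{deBlas,FCC}. The benchmark $|\sin\theta|=0.01$ led Ref.~\cite{RM} to conclude that the minimal mixing effect would be invisible at these machines. For heavy scalars in the coupling range of parts (i) and (ii), the minimal effect is instead at least 2.5 times the projected uncertainty.

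The bound applies to the universal rescaling and not directly to the $Zh$ cross section. That cross section also receives a loop correction from a modified Higgs self-coupling \cite{McCullough}, which can have the opposite sign, as well as gauge corrections if the loop fields are charged. A fit using more than one beam energy is needed to separate these effects.

\medskip
\noindent{\em Direct production}. Single production of a singlet-like state scales as $\sin^2\theta$. Equation~(\ref{eq:theta}) therefore raises the minimal rates of Ref.~\cite{RM} by a factor of about 80. Rescaling the gluon fusion cross sections quoted there for a mass of 714 GeV gives about 8 fb at 14 TeV and 1 pb at 100 TeV.

\section{Other Considerations}
\label{sec:other}

\noindent{\em The gauge boson cubic term}. Equation~(\ref{eq:VT}) omits the Landau gauge term $-E_gTh^3$, where $E_g=(2m_W^3+m_Z^3)/(4\pi v^3)\approx0.0096$. Its effect on a strong transition within the valley can be bounded. Let $\Delta=w_c-w_T=h_c^2/(2v)$. Degeneracy and stationarity at $T_c$ give
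\be
G(w_T)-G(w_c)+\Delta\,G'(w_c)=\frac12E_gT_ch_c^3\ .
\ee
By Taylor's theorem, $\min G''\le4E_gv^2T_c/h_c$, which is less than $0.15\,m_h^2$ when $h_c/T_c\ge1$. For such transitions, Eq.~(\ref{eq:convex}) implies Eq.~(\ref{eq:main}) with $0.85\,m_h^2$ on the right side.

Very weak transitions set in earlier. Lattice results show that lowering the SM quartic coupling by roughly a factor of two is enough \cite{Kajantie,Niemi}. I expect the bound for such transitions to weaken by a similar factor, but I have not proved this.

\medskip
\noindent{\em Other radiative corrections}. The potential also omits SM loops at $T=0$, mixed singlet-doublet loops, the $\phi$-dependence of the heavy loops, and loops with negative or off-diagonal portal couplings. Thermal loops of the singlets are Boltzmann suppressed along the valley, where Eq.~(\ref{eq:Hess}) keeps their masses above $3T_*$ in every row of Table~\ref{tab}. The omitted terms will shift the numerical bounds, especially at large $N$ or for the couplings of row E.

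\medskip
\noindent{\em Cases not covered}. The theorem does not address electroweak multiplets that acquire expectation values, transitions seeded by defects \cite{Blasi}, or histories outside the chosen $T_*$ and $\epsilon_*$. It also gives no coupling bound when a light scalar is present. Light singlets are known to allow strong transitions with very small effects on the Higgs boson \cite{Ashoorioon,Curtin,Braathen}, so some mass condition is unavoidable.

\section{Outlook}
\label{sec:out}

Within the framework studied here, a first order EWPT remains possible when all new scalars are heavier than 700 GeV, but it then has a measurable cost. Stability and nucleation confine the transition to a single valley in field space. The curvature needed for a barrier in that valley forces a percent-level change in the squared Higgs couplings, whether the barrier arises from mixing, from loops or from both.

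Two extensions would be valuable. One is to general electroweak multiplets with expectation values, where the stability argument must be adapted to the gauge orbits. The other is to the dimensionally reduced theory, where the lattice endpoint of the first order line could replace the loss of convexity as the criterion for a transition.

\end{document}
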